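\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Sharp continuity estimates]{Sharp continuity estimates for the gradient of solutions to the Monge-Amp\`ere equation on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}: We estimate the global modulus of continuity of the gradient for the Monge-Amp\`ere equation with natural boundary condition, on arbitrary bounded convex domains and with continuous positive densities. For Dini densities the modulus is $d\exp(C\sqrt{|\log d|})$. When $n\ge3$, the square root cannot be replaced by any function of smaller order. We also extend the estimate of Jian and Zhu from $C^{1,1}$ convex domains to a class containing all $C^{1,\alpha}$ convex domains, and show that for $n\ge3$ it can fail on $C^{1,\mathrm{Dini}}$ convex domains.

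\medskip
\noindent{\bf Key Words:} Monge-Amp\`ere equation, natural boundary condition, modulus of continuity, monotonicity formula.

\medskip
\noindent{\bf AMS Mathematics Subject Classification}: 35J96, 35B65, 49Q22.

\section{Introduction}

This paper concerns the continuity, up to the boundary, of the gradient of a convex solution to
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\det D^2u=\frac{f}{g(Du)}&&\text{in }\Omega,\\
&Du(\Omega)=\Omega^*.
\end{aligned}\right.
\end{equation}
We bound the modulus of continuity of $Du$ without any smoothness of the convex domains, and show that the bound is sharp. We also find how much boundary regularity is needed to recover the modulus that holds in the interior.

Problem \eqref{eq} describes optimal transportation with quadratic cost, and was solved in the weak sense by Brenier \cite{br}. Caffarelli obtained global $C^{1,\alpha}$ estimates, for some small $\alpha$, on convex domains \cite{c92}, and global $C^{2,\alpha}$ estimates on uniformly convex $C^2$ domains \cite{c96}. Chen, Liu and Wang \cite{clw} extended the latter to $C^{1,1}$ convex domains. On such domains Jian and Zhu \cite{jz} treated densities that are not Dini continuous. They proved estimate \eqref{estB} below, whose interior version is due to Jian and Wang \cite{jw}.

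On general convex domains it is known that $u\in C^{1,1-\epsilon}\cap W^{2,p}$ for all $\epsilon>0$ and $p<\infty$. This was shown by Savin and Yu \cite{sy} for constant densities in the plane, by Collins and Tong \cite{ct} for Dini densities in all dimensions, and by Chen, Li and Wang \cite{cliw} for continuous densities. The last two works use blow-up arguments, and their main theorems give no modulus finer than $d^{1-\epsilon}$. Collins and Tong also proved global $C^{2,\alpha}$ regularity for $C^{1,\alpha}$ convex domains and $C^\alpha$ densities. Criteria for pointwise $C^{1,1}$ regularity at a corner, and for its failure, are given by Collins, Firester and Tong \cite{cft}.

We assume throughout that
\begin{equation}\label{A1}
\Omega,\ \Omega^*\subset\R^n\ (n\ge2)\text{ are bounded convex domains};
\end{equation}
\begin{equation}\label{A2}
f\in C(\overline\Omega),\quad g\in C(\overline{\Omega^*}),\quad 0<\lambda\le f,g\le\Lambda,\quad \int_\Omega f=\int_{\Omega^*}g .
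\end{equation}
A solution is a convex function whose gradient pushes $f\,dx$ forward to $g\,dy$. Write $w_F(r)=\sup_{|x-y|\le r}|F(x)-F(y)|$ and $\omega=w_{\log f}+w_{\log g}$. For $0<d<1$ put
$$
\psi(d)=\int_d^1\frac{\omega(r)}r\,dr,\qquad
\Theta(d)=|\log d|^{1/2}\Big(1+\int_d^1\frac{\omega(r)^2}r\,dr\Big)^{1/2},
$$
and put $\psi(d)=\Theta(d)=0$ for $d\ge1$.

\begin{Theorem}\label{A}
Assume \eqref{A1}--\eqref{A2} and let $u$ solve \eqref{eq}. Then, with $d=|x-y|$,
\begin{equation}\label{estA}
|Du(x)-Du(y)|\le C\,d\,e^{C\Theta(d)},\qquad\forall x,y\in\overline\Omega .
\end{equation}
The constant $C$ depends only on $n,\lambda,\Lambda,\Omega,\Omega^*$.
\end{Theorem}

Since $\Theta(d)=o(|\log d|)$, this contains the $C^{1,1-\epsilon}$ estimates of \cite{sy,ct,cliw}. When both boundaries are $C^1$, let $\sigma=w_\nu+w_{\nu^*}$, where $\nu,\nu^*$ are their inner unit normals.

\begin{Theorem}\label{B}
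Assume in addition that both domains are $C^1$ and that
\begin{equation}\label{A3}
\lim_{r\to0}\sigma(r)e^{A\Theta(r)}=0\qquad\text{for every }A>0 .
\end{equation}
Then
\begin{equation}\label{estB}
|Du(x)-Du(y)|\le C\,d\,e^{\theta\psi(d)},\qquad\forall x,y\in\overline\Omega .
\end{equation}
Here $\theta$ depends only on $n$, and $C$ on $n,\lambda,\Lambda,\Omega,\Omega^*,\omega$.
\end{Theorem}

Condition \eqref{A3} holds for all $C^{1,\alpha}$ domains, $\alpha>0$, and all densities satisfying \eqref{A2}. Moreover $u$ also solves \eqref{eq} with the densities $f/g(Du)$ and $1$, so $\omega$ may be replaced by the modulus of continuity of $\log(f/g(Du))$. Thus Theorem \ref{B} contains the main theorem of \cite{jz}.

\begin{Corollary}\label{C}
Assume \eqref{A1}--\eqref{A2} and let $u$ solve \eqref{eq}.
\begin{enumerate}
\item If $\int_0^1\omega^2r^{-1}dr<\infty$, then $|Du(x)-Du(y)|\le Cd\,e^{C\sqrt{|\log d|}}$.
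\item If $f,g$ are Dini continuous, then $|D^2u(x)|\le Ce^{C\sqrt{|\log\dist(x,\partial\Omega)|}}$ in $\Omega$. Hence $\int_\Omega\exp\big(c\log^2(1+|D^2u|)\big)dx<\infty$ for some $c>0$.
\item Suppose the domains are $C^1$ and $\sigma(r)\le Ce^{-|\log r|^a}$ for small $r$, where $a>\frac12$. If $\omega(r)\le c/|\log r|$ for small $r$, then $|Du(x)-Du(y)|\le Cd(1+|\log d|)^{c\theta}$. If $f,g$ are Dini continuous, then $u\in C^{1,1}(\overline\Omega)$.
\end{enumerate}
\end{Corollary}

Both the square root in (1) and the threshold $\frac12$ in (3) are optimal.

\begin{Theorem}\label{D}
Let $n\ge3$.
\begin{enumerate}
\item Let $\Gamma:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded, with $\Gamma(L)=o(\sqrt L)$ as $L\to\infty$. There are bounded convex domains, with $0\in\partial\Omega$, and constant densities such that
$$\limsup_{x\to0}\frac{|Du(x)-Du(0)|}{|x|\,e^{\Gamma(|\log|x||)}}=\infty .$$
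\item Let $0<a<\frac12$. There are bounded convex $C^1$ domains, with $0\in\partial\Omega$ and $\sigma(r)\le Ce^{-c|\log r|^a}$ for small $r$, and positive Dini continuous densities such that
$$|Du(x)-Du(0)|\ge|x|\,e^{|\log|x||^a}$$
along a segment ending at $0$. Moreover $\nu(0)\cdot\nu^*(Du(0))=0$.
\end{enumerate}
\end{Theorem}

So no bound $Cd|\log d|^C$ holds on general convex domains. Also, since $\sigma$ in (2) is a Dini modulus, both \eqref{estB} and obliqueness can fail on $C^{1,\mathrm{Dini}}$ convex domains. We make no claim of sharpness for $n=2$, and we do not settle the case $a=\frac12$.

Our main tool is an almost monotonicity formula for $t^{-n}\int e^{-u/t}\int e^{-v/t}$, where $v$ is the dual potential. The idea of a monotone quantity which is constant on homogeneous solutions is due, in this setting, to Collins and Tong \cite{ct}. Their quantity is a different one, and was adapted to continuous densities in \cite{cliw}. The functional $\log\int e^{-u}+\log\int e^{-v}$ is used in \cite{cft}, where homogeneous solutions on cones are found as its critical points. We show that its derivative along the scales of a given solution contains a relative entropy. This entropy controls the rate at which sections change shape, and makes the error from the densities quadratic in $\omega$.

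Section 2 collects facts about sections and proves a perturbation lemma. Section 3 derives the monotonicity formula and proves Theorems \ref{A}, \ref{B} and Corollary \ref{C}. Theorem \ref{D} is proved in Section 4.

\section{Basic properties}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,\lambda,\Lambda,\Omega,\Omega^*$. As $\omega$ is nondecreasing, $\int_d^1\omega^2r^{-1}dr$ is concave in $|\log d|$. Since also $\omega\le C$, we have, for $p\ge1$,
\begin{equation}\label{scal}
\Theta(d^p)\le p\,\Theta(d),\qquad \Theta(cd)\le C(1+\Theta(d)).
\end{equation}

Extend $u$ to $\R^n$ as the supremum of its supporting affine functions at points of $\Omega$, and let $v(y)=\sup_{x\in\Omega}(x\cdot y-u(x))$. We use the following results of Caffarelli \cite{c92}. For this form of them see \cite[Theorem 1.1]{js} and \cite[Section 2]{cliw}.
\begin{enumerate}
\item $Du:\Omega\to\Omega^*$ and $Dv:\Omega^*\to\Omega$ are mutually inverse homeomorphisms. The function $v$ solves \eqref{eq} with $(\Omega,f)$ and $(\Omega^*,g)$ exchanged, and $u(x)=\sup_{y\in\Omega^*}(x\cdot y-v(y))$ on $\R^n$.
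\item $u,v\in C^1(\R^n)$. For some $\alpha_0\in(0,1)$ depending on the same data as $C$, the $C^{0,\alpha_0}$ seminorms of $Du$ and $Dv$ on the unit neighborhoods of $\Omega$ and $\Omega^*$, respectively, are at most $C$.
\end{enumerate}

For $x_0\in\overline\Omega$, let $T_{x_0}$ be the tangent affine function of $u$ at $x_0$, and let
$$S_h=S_h[u](x_0)=\{x\in\overline\Omega: u(x)<T_{x_0}(x)+h\}.$$
To \emph{normalize at $x_0$} is to translate both domains and subtract an affine function so that $x_0=0$, $u(0)=0$ and $Du(0)=0$. Then $u,v\ge0$, and $u(x)+v(y)=x\cdot y$ whenever $y=Du(x)$. By convexity, $S_{kh}\subset kS_h$ for $k\ge1$. Property (2) gives $v(y)\le C|y|^{1+\alpha_0}$ for $|y|\le1$, and likewise for $u$. By duality, with $\gamma=1+1/\alpha_0$,
\begin{equation}\label{grow}
u(x)\ge c|x|^\gamma\ \text{ on }\overline\Omega,\qquad v(y)\ge c|y|^\gamma\ \text{ on }\overline{\Omega^*}.
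\end{equation}

\begin{Lemma}\label{sec}
{\rm(a)} We have $|S_h|\le Ch^{n/2}$. If $S_h$ has width at least $\rho$ in every direction, then $|S_h|\ge c\rho^n$ and $\diam S_h\le Ch^{n/2}\rho^{1-n}$.

{\rm(b)} Let $k\ge1$ be a nonincreasing function such that $\diam S_h[v](y_0)\le k(h)\sqrt h$ for all $y_0\in\overline{\Omega^*}$ and $h>0$. Then
$$|Du(x)-Du(x_0)|\le 2d\,k(d^2)^2$$
for all $x_0\in\overline\Omega$ and $x\in\R^n$ with $|x-x_0|\le d$.
\end{Lemma}

\begin{proof}
Normalize at $x_0$.

(a) Let $E=z+AB_1$ be the John ellipsoid of $S_h$. Since $0\le u\le h$ in $E$, we have $|A^tDu|\le2h$ in $E'=z+AB_{1/2}$. Hence $c|E|\le|Du(E')|\le Ch^n/|E|$, which gives the first claim. The others follow because all semi-axes of $E$ are at least $\rho/(2n)$, and the longest is at least $\diam S_h/(2n)$.

(b) Let $y=Du(x)\in\overline{\Omega^*}$. We may assume $|y|\ge d$. Then $h=2d|y|\ge d^2$ and $v(y)\le x\cdot y<h$. Therefore $|y|^2\le k(d^2)^2\,2d|y|$.
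\end{proof}

Let $M\phi$ be the Monge-Amp\`ere measure of a convex function $\phi$. We recall some standard facts on a bounded convex domain $D$; see \cite{fi}. The comparison principle holds, and $M(\phi_1+\phi_2)\ge M\phi_1+M\phi_2$. For each finite measure $m$ there is a convex $z$ with $Mz=m$ and $z|_{\partial D}=0$. It satisfies Alexandrov's estimate
$$|z(x)|^n\le C_n(\diam D)^{n-1}\dist(x,\partial D)\,m(D).$$
If $m=dx$, then $z$ is smooth in $D$. Its derivatives at $x$ are then bounded in terms of $n$, their order, $\diam D$ and $\dist(x,\partial D)$.

The next lemma is the iteration of \cite{jw}, modified to allow an error of small total mass.

\begin{Lemma}\label{iter}
There are $\kappa_0,C_n>0$, depending only on $n$, with the following property. Let $\phi\ge0$ be convex on $\R^n$ with $\phi(x_0)=0$, and let $\Sigma_h=\{\phi<h\}$ be bounded for $h\le h_0$. Let $c_*>0$, and let $\kappa:(0,h_0]\to[0,\kappa_0]$ be nondecreasing. Suppose that for each $h\le h_0$ there is a measure $m_h\ge0$ with
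$$|c_*M\phi-dx|\le\kappa(h)\,dx+m_h\ \text{ in }\Sigma_h,\qquad m_h(\Sigma_h)\le\kappa(h)^n|\Sigma_h| .$$
Then, for $h\le h_0$,
$$\frac{\diam\Sigma_h}{\sqrt h}\le C_n\frac{\diam\Sigma_{h_0}}{\sqrt{h_0}}\exp\Big(C_n\int_h^{h_0}\frac{\kappa(s)}s\,ds\Big).$$
\end{Lemma}

\begin{proof}
Here constants depend only on $n$. We may take $x_0=0$ and $c_*=1$. Let $Mw_h=dx$ in $\Sigma_h$ with $w_h=h$ on $\partial\Sigma_h$, and put $H_h=D^2w_h(0)$. We claim that
\begin{equation}\label{step}
\begin{gathered}
H_{h/2}\ge(1-C\kappa(h))H_h,\\
\{H_hx\cdot x<ch\}\subset\Sigma_h\subset\{H_hx\cdot x<Ch\}.
\end{gathered}
\end{equation}
The hypotheses and the claim are invariant under $\phi\mapsto|\det A|^{-2/n}\phi(A\,\cdot)$, with the heights rescaled accordingly. So we may assume that $\Sigma_h$ lies between concentric balls of radii $1$ and $n$. Then $c\le\max(h-w_h)\le C$.

Write $\kappa=\kappa(h)$, and let $Mz=m_h$ with $z=0$ on $\partial\Sigma_h$. Then $-C\kappa\le z\le0$, and comparison gives
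$$(1+\kappa)(w_h-h)+z\le\phi-h\le(1-\kappa)(w_h-h)-z .$$
Thus $|\phi-w_h|\le C\kappa$. If $\kappa_0$ is small, it follows that $c\le h\le C$.

Since $\frac12\Sigma_h\subset\Sigma_{h/2}\subset\Sigma_h$, the same argument gives $|\phi-w_{h/2}|\le C\kappa$ in $\Sigma_{h/2}$. In particular $h/2-w_{h/2}(0)\ge c$, so $B_{2c}(0)\subset\Sigma_{h/2}$ by Alexandrov's estimate. In $B_c(0)$ both $w_h$ and $w_{h/2}$ have bounded $C^4$ norms and Hessians between $cI$ and $CI$. Their difference is $O(\kappa)$ and solves a uniformly elliptic equation $a^{ij}\partial_{ij}(w_h-w_{h/2})=0$ with coefficients bounded in $C^2$. Schauder estimates give $|H_h-H_{h/2}|\le C\kappa$, and \eqref{step} follows.

Let $h_j=2^{-j}h_0$. By \eqref{step}, $H_{h_0}\ge ch_0(\diam\Sigma_{h_0})^{-2}I$ and
$$H_{h_k}\ge e^{-C\sum_{j<k}\kappa(h_j)}H_{h_0}\ge c\exp\Big(-C\int_{h_k}^{h_0}\frac{\kappa(s)}s\,ds\Big)H_{h_0}.$$
For $h_{k+1}<h\le h_k$ we have $\Sigma_h\subset\{H_{h_k}x\cdot x<Ch\}$, which proves the lemma.
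\end{proof}

\section{Global estimates}

We first prove Theorem \ref{A}. Its estimate is then used to check the hypotheses of Lemma \ref{iter} for a reflection of $u$, which gives Theorem \ref{B}.

\subsection{A Monotonicity Formula}
Normalize at an arbitrary $x_0\in\overline\Omega$. For $x\in\Omega$ and $0<t\le1$ write
$$y=Du(x),\qquad U=\frac{u(x)}t,\qquad V=\frac{v(y)}t,\qquad F=\log\frac{f(x)}{g(y)} .$$
Thus $U,V\ge0$ and $U+V=x\cdot y/t$. Put
$$Z=\int_\Omega e^{-u/t}dx,\qquad Z^*=\int_{\Omega^*}e^{-v/t}dy,\qquad\Phi(t)=\log(t^{-n}ZZ^*).$$
Consider the two probability measures on $\Omega$
$$d\mu=e^{-U}dx/Z,\qquad d\mu^*=e^{F-V}dx/Z^* .$$
The second is the image of $e^{-v/t}dy/Z^*$ under $Dv$. Denote the corresponding means by $\av\cdot$ and $\av\cdot_*$.

Let $q\ge0$ be a homogeneous polynomial of degree $k$. Since $\Omega$ is convex and $0\in\overline\Omega$, the outward flux of $qe^{-U}x$ through $\partial\Omega$ is nonnegative. The divergence theorem gives
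\begin{equation}\label{div}
\av{q(U+V)}\le(n+k)\av q .
\end{equation}
Taking $q=1$, here and in the dual problem, we see that
$$b=n-\av{U+V}\qquad\text{and}\qquad b^*=n-\av{U+V}_*$$
lie in $[0,n]$. Define
\begin{gather*}
\ell=\log\frac{d\mu}{d\mu^*}=V-U-F+\log\frac{Z^*}Z,\\
J=\av\ell-\av\ell_*=\av{\ell(1-e^{-\ell})}\ge0 .
\end{gather*}
So $J$ is the symmetrized relative entropy of $\mu$ and $\mu^*$. By Jensen's inequality,
$$Z/Z^*=\av{e^{V-U-F}}_*\ge ce^{-\av U_*}\ge ce^{-n},$$
and in the same way $Z^*/Z\ge c$. Hence
\begin{equation}\label{ell}
|\ell-(V-U)|\le C .
\end{equation}
For every real $s\neq0$,
$$\frac1{1+s_+}\le\frac{1-e^{-s}}s\le1+e^{-s}.$$
By the Cauchy--Schwarz inequality, every bounded $\varphi$ therefore satisfies
\begin{align}
\av{|\varphi|\,|1-e^{-\ell}|}^2&\le J\big(\av{\varphi^2}+\av{\varphi^2}_*\big),\label{cs1}\\
\av{|\varphi\,\ell|}^2&\le J\av{\varphi^2(1+\ell_+)}.\label{cs2}
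\end{align}
Finally, set $F_0=F-F(0)$ and $\varepsilon^2=\av{F_0^2}+\av{F_0^2}_*$.

\begin{Lemma}\label{mono}
We have
\begin{equation}\label{mf}
-2t\Phi'(t)=b+b^*+J+\av F-\av F_*\ \ge\ b+b^*+\tfrac12J-\tfrac12\varepsilon^2 .
\end{equation}
Moreover, for $0<h<1$,
\begin{equation}\label{sum}
\int_h^1(b+J+\varepsilon^2)\frac{dt}t\le C\Big(1+\int_h^1\frac{\omega(r)^2}r\,dr\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Differentiation gives $t\Phi'=\av U+\av V_*-n$. Thus
$$-2t\Phi'=b+b^*+\av{V-U}-\av{V-U}_* .$$
Since $V-U-\ell-F$ is constant in $x$, this is the identity in \eqref{mf}. The inequality follows from \eqref{cs1}, which gives
$$|\av F-\av F_*|=|\av{F_0(1-e^{-\ell})}|\le\varepsilon\sqrt J .$$

By Lemma \ref{sec}(a), $Z=\int_0^\infty e^{-k}|S_{kt}|\,dk\le Ct^{n/2}$, and likewise for $Z^*$. So $\Phi\le C$. Also $\Phi(1)\ge-C$, since $u\le C$ in $\Omega$ and $v\le C$ in $\Omega^*$.

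It remains to estimate $\varepsilon$. The set $\{U+V>t^{-1/2}\}$ has measure at most $n\sqrt t$ for both $\mu$ and $\mu^*$. Outside it, $|x|,|y|\le Ct^{1/(2\gamma)}$ by \eqref{grow}. Hence
$$\varepsilon^2\le2\,\omega(Ct^{1/(2\gamma)})^2+C\sqrt t .$$
After a change of variable, $\int_h^1\varepsilon^2t^{-1}dt$ is bounded by the right side of \eqref{sum}. Integrating \eqref{mf} against $dt/t$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Fix a unit vector $e$, and let $q=(x\cdot e)^2$ and $q_t=\sup_{S_t}q$. For $j=0,1,2$,
$$c\,q_t^j|S_t|\le\int_\Omega q^je^{-U}dx=\int_0^\infty e^{-k}\int_{S_{kt}}q^j\,dx\,dk\le Cq_t^j|S_t| .$$
The upper bound uses $S_{kt}\subset\max(k,1)S_t$. For the lower bound, let $z$ maximize $q$ on $\overline{S_t}$, and note that $q\ge q_t/4$ on $\frac34z+\frac14S_t\subset\overline{S_t}$. Consequently
\begin{equation}\label{mom}
c\,q_t\le\av q\le\av{q^2}^{1/2}\le Cq_t .
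\end{equation}

Let $N(t)=\av q/t$ and $\chi=q/\av q-1$. Then $\av\chi=0$ and $t(\log N)'=\av{\chi U}-1$. By \eqref{div},
$$\av{\chi(U+V)}\le(n+2)-(n-b)=2+b .$$
Therefore
$$2t(\log N)'\le b-\av{\chi(V-U)}=b-\av{\chi\ell}-\av{\chi F_0}.$$
By \eqref{mom}, $\av{\chi^2}\le C$, so $|\av{\chi F_0}|\le C\varepsilon$. By \eqref{ell}, $\ell_+\le V+C$. Applying \eqref{div} to $1$ and to $q^2$ then gives $\av{\chi^2(1+\ell_+)}\le C$, so $|\av{\chi\ell}|\le C\sqrt J$ by \eqref{cs2}. Since $b\le n$, we obtain
$$t(\log N)'\le C(b+J+\varepsilon^2)^{1/2}.$$

Integrate against $dt/t$ over $[h,1]$. The Cauchy--Schwarz inequality and \eqref{sum} give
$$\log N(1)-\log N(h)\le C\Theta(h).$$
As $N(1)\ge c$, \eqref{mom} yields $q_h\ge che^{-C\Theta(h)}$. Since $0\in S_h$ and $e$ is arbitrary, $S_h$ has width at least $c\sqrt h\,e^{-C\Theta(h)}$ in every direction. By Lemma \ref{sec}(a),
\begin{equation}\label{shape}
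|S_h|\ge ch^{n/2}e^{-C\Theta(h)},\qquad\diam S_h\le C\sqrt h\,e^{C\Theta(h)}\qquad(0<h<1).
\end{equation}
The diameter bound is trivial for $h\ge1$, and it holds equally for $v$. Theorem \ref{A} now follows from Lemma \ref{sec}(b) and \eqref{scal}. \qed

\subsection{Proof of Theorem \ref{B}}
Constants may now depend on $\omega$ as well. Let $K(r)$ stand for a function $Ce^{C\Theta(r)}$, where $C\ge 1$ may change from line to line. By \eqref{scal} and \eqref{A3}, for each $p>0$,
\begin{equation}\label{small}
r^pK(r)\to0,\qquad\sigma(Cr^p)K(r)\to0\qquad\text{as }r\to0 .
\end{equation}

Let $x_0\in\overline\Omega$. Lemma \ref{sec}(b) gives
\begin{equation}\label{lip}
|Du-Du(x_0)|\le rK(r)\qquad\text{in the whole ball }B_r(x_0).
\end{equation}
For $z\in\overline\Omega\setminus\{x_0\}$, apply the diameter bound in \eqref{shape} with $h=2(u-T_{x_0})(z)$. Since $h\ge c|z-x_0|^\gamma$, we get
$$(u-T_{x_0})(z)\ge|z-x_0|^2/K(|z-x_0|).$$
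Now let $|x-x_0|=r$ and $\dist(x,\Omega)\le r/2$. Comparing $x$ with its nearest point in $\overline\Omega$ gives
$$(u-T_{x_0})(x)\ge r^2/K(r)-rK(r)\dist(x,\Omega).$$
Hence there is a fixed function $K_0=C_0e^{C_0\Theta}\ge2$ such that
\begin{equation}\label{out}
|x-x_0|=r,\quad\dist(x,\Omega)\le\frac r{K_0(r)}\quad\Longrightarrow\quad(u-T_{x_0})(x)\ge\frac{r^2}{K_0(r)} .
\end{equation}
Finally, suppose $0\in\partial\Omega$ and $\nu(0)=e_n$. Writing $\partial\Omega$ locally as a graph, we have for small $r$
\begin{equation}\label{flat}
B_r\cap\{x_n>Cr\sigma(Cr)\}\subset\Omega\subset\{x_n>0\}.
\end{equation}
The same holds for $\Omega^*$.

\subsubsection{Step 1}
We prove uniform obliqueness. Normalize at a point of $\partial\Omega$, and let $\nu,\nu^*$ be the two normals at $0$. Since $y\cdot\nu^*\ge0$ and $v\ge0$ in $\Omega^*$, we have $u(-r\nu^*)\le0$. By \eqref{flat},
$$\dist(-r\nu^*,\Omega)\le r(\nu\cdot\nu^*)_++Cr\sigma(Cr).$$
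So \eqref{out} forces $(\nu\cdot\nu^*)_+>1/K_0(r)-C\sigma(Cr)$. By \eqref{small}, the right side is positive for a fixed small $r$. Thus $\nu\cdot\nu^*\ge c$.

\subsubsection{Step 2}
We reflect the solution. Reflection of sections is used in \cite{clw,jz}; here one reflection serves for all heights.

Fix $x_0\in\overline\Omega$, normalize at a nearest point of $\partial\Omega$, and rotate so that $\nu=e_n$. Let $A$ be the shear which fixes $\{x_n=0\}$ pointwise and maps $\nu^*$ to $\nu_n^*e_n$. By Step 1, $\|A\|+\|A^{-1}\|\le C$. After the change $x\mapsto Ax$, $y\mapsto A^{-t}y$, both normals at $0$ equal $e_n$. Estimates \eqref{shape}--\eqref{flat} persist with other constants, and $|x_0|\le C\dist(x_0,\partial\Omega)$.

Now $\partial_nu\ge0$ on $\R^n$, so $\tilde u(x)=u(x',|x_n|)$ is convex and $\tilde u\ge u$. Put $\phi=\tilde u-T_{x_0}$ and $\Sigma_h=\{\phi<h\}$. Then $\phi\ge\phi(x_0)=0$ and $S_h[u](x_0)\subset\Sigma_h$. Let $\mathcal R$ be the reflection in $\{x_n=0\}$. Since $\partial_nT_{x_0}\ge0$, it maps $\Sigma_h\cap\{x_n<0\}$ into $\Sigma_h$.

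\subsubsection{Step 3}
We check the hypotheses of Lemma \ref{iter} for $h\le h_0$, where $h_0$ is small and independent of $x_0$. Take
$$c_*=e^{-F(x_0)},\qquad\kappa(h)=2\omega(h^{1/3})+e^{-\sqrt{|\log h|}},$$
and let $m_h$ be the restriction of $c_*M\phi+dx$ to $E_h=\Sigma_h\setminus(\Omega\cup\mathcal R\Omega)$. Put $r=\sqrt hK_0(h)$, so that $r^2/K_0(r)>h$.

If $\overline{B_r(x_0)}\subset\Omega$, then \eqref{out} gives $\Sigma_h\subset B_r(x_0)$, and $m_h=0$.

Otherwise $|x_0|\le Cr$. By \eqref{flat} and \eqref{small}, every $x\in\partial B_r(x_0)$ with $x_n\ge0$ satisfies the hypothesis of \eqref{out}. By convexity, $\Sigma_h\cap\{x_n\ge0\}\subset B_r(x_0)$, and so $\Sigma_h\subset B_{Cr}(0)$. By \eqref{lip} at the origin, $\partial\tilde u(\Sigma_h)\subset B_\rho(0)$ with $\rho=\sqrt hK(h)$.

The slopes which support $\tilde u$ at more than one point form a null set. Also $\partial\tilde u(\Omega\cup\mathcal R\Omega)=\Omega^*\cup\mathcal R\Omega^*$. Hence \eqref{flat} gives
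\begin{align*}
m_h(\Sigma_h)&\le c_*|B_\rho\setminus(\Omega^*\cup\mathcal R\Omega^*)|+|B_{Cr}\setminus(\Omega\cup\mathcal R\Omega)|\\
&\le h^{n/2}K(h)\sigma(h^{1/3}).
\end{align*}
By \eqref{shape} and \eqref{small}, this is at most $e^{-n\Theta(h)}|\Sigma_h|\le\kappa(h)^n|\Sigma_h|$ for small $h$.

In both cases, if $x\in\Sigma_h\setminus E_h$, then $z=(x',|x_n|)$ lies in $\Omega\cap B_r(x_0)$. On that set $c_*M\phi$ has density $e^{F(z)-F(x_0)}$. In the original coordinates, $|z-x_0|$ and $|Du(z)-Du(x_0)|$ are at most $\sqrt hK(h)\le h^{1/3}$. So the density differs from $1$ by at most $2\omega(h^{1/3})$.

Lemma \ref{iter} now applies. Since $\int_0^1e^{-\sqrt{|\log s|}}s^{-1}ds<\infty$, it yields
$$\diam S_h[u](x_0)\le C\sqrt h\,e^{6C_n\psi(h^{1/3})}.$$
This is trivial for $h\ge h_0$, and it holds equally for $v$. As $\psi(d^{2/3})\le\psi(d)$, Lemma \ref{sec}(b) gives \eqref{estB} with $\theta=12C_n$. \qed

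\subsection{Proof of Corollary \ref{C}}
In all three parts $\Theta(d)\le C\sqrt{|\log d|}$, so (1) and (3) follow from the two theorems.

In (2), $F$ is Dini continuous, so $u\in C^2(\Omega)$ by \cite{jw}. Let $x_0\in\Omega$ and $d_0=\dist(x_0,\partial\Omega)$. Take $h_0=\min\{c,(d_0/2)^3\}$ with $c$ small. For $h\le h_0$, the sets $S_h$ and $Du(S_h)$ have diameters at most $h^{1/3}$, by \eqref{shape} and \eqref{estA}. In particular $S_h\Subset\Omega$.

Apply Lemma \ref{iter} to $u-T_{x_0}$, with $c_*=e^{-F(x_0)}$, $m_h=0$ and $\kappa(h)=2\omega(h^{1/3})$. It gives $\diam S_h\le k\sqrt h$ for all $h\le h_0$, where $k=Ce^{C\sqrt{|\log d_0|}}$. Hence $D^2u(x_0)\ge k^{-2}I$, and the equation gives $|D^2u(x_0)|\le Ck^{2n-2}$. For small $c$, the integrand in (2) is then at most $C\dist(x,\partial\Omega)^{-1/2}$, which is integrable. \qed

\section{Counterexamples}

In this section $B=\operatorname{diag}(1,-1,0,\dots,0)$. Both examples are perturbations of a pair of cones invariant under the group $e^{sB}$. The link between degenerating pairs of cones and the failure of $C^{1,1}$ regularity is developed in \cite{ct,cft}. The flux identity \eqref{flux} below is in the spirit of the moment map obstruction of \cite{cft}.

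\subsection{Proof of Theorem \ref{D}(1)}
It suffices to treat $n=3$. For $n>3$, multiply both domains by a unit cube and add $\frac12\sum_{i>3}x_i^2$ to $u$.

Choose $L_j\to\infty$ such that $R_j=10\Gamma(L_j)\le4^{-j}\sqrt{L_j}$, and put
$$\eta(s)=\frac1{10}\sum_{j\ge1}2^{-j}\Big(\arctan\frac s{R_j}-\frac\pi2\Big),\qquad H=\sqrt{x_1x_2}\;e^{\eta(\log(x_1/x_2))}.$$
Then $\eta$ is bounded and negative, $0<\eta'\le\frac1{10}$, and $|\eta''|\le\frac1{10}$. The function $H$ is $1$-homogeneous and
$$x_1^2H_{11}=(\eta''+\eta'^2-\tfrac14)H<0,$$
so $H$ is concave. Consider the convex domains
\begin{align*}
\Omega&=\{0<x_1,x_2<1,\ 0<x_3<H(x_1,x_2)\},\\
\Omega^*&=\{0<y_1,y_2<1,\ 0<y_3<\tfrac13\sqrt{y_1y_2}\},
\end{align*}
with $f=1/|\Omega|$ and $g=1/|\Omega^*|$.

Both domains lie in the positive orthant, so $z=Dv(0)$ satisfies
$$z\cdot(Du(z)-Du(0))=-z\cdot Du(0)\le0 .$$
By \eqref{grow}, $z=0$. Thus $Du(0)=0$, and we use the notation of Section 3.1 at the origin.

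On $(0,1)^2$ define
$$d\beta=Z^{-1}He^{-u(x_1,x_2,H)/t}\,dx_1dx_2,\qquad I(t)=\int\eta'(\log(x_1/x_2))\,d\beta .$$
Since $\partial_3u>0$, $\beta$ is dominated by the $(x_1,x_2)$-marginal of $\mu$. Also $x_3y_3\le\frac16x\cdot y$. Integrating $\partial_3(x_3e^{-U})$ and using \eqref{div}, we find that $\beta$ has mass $1-\av{x_3y_3}/t\ge\frac12$.

Next apply the divergence theorem to $e^{-u/t}Bx$ in $\Omega$ and to $e^{-v/t}By$ in $\Omega^*$. The faces where the first or second coordinate equals $1$ contribute $O(e^{-c/t})$, by \eqref{grow}. Also $Z,Z^*\ge ct^3$, since $u\le Ct$ in $t\Omega$ and $v\le Ct$ in $t\Omega^*$. The only other flux is through the top of $\Omega$, where $x_1H_1-x_2H_2=2\eta'H$. With $\varphi=Bx\cdot y/t$, we obtain
\begin{equation}\label{flux}
2I(t)=\av\varphi-\av\varphi_*+O(t).
\end{equation}

By \eqref{ell}, $|\varphi|\le U+V\le2\min(U,V)+|\ell|+C$. From $S_{2h}\subset2S_h$ we get $\av{U^2}\le CZ(2t)/Z(t)\le C$, and likewise $\av{V^2}_*\le C$. So \eqref{cs1} gives $I\le C(\sqrt J+J+t)$. As $0\le I\le1$, it follows that $I^2\le C(J+t^2)$. By \eqref{sum} with $\omega=0$,
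\begin{equation}\label{fin}
\int_0^1I(t)^2\,\frac{dt}t<\infty .
\end{equation}

Suppose now that $|Du(x)|\le C|x|e^{\Gamma(|\log|x||)}$ near $0$. Let $t$ be small, and write $\Gamma=\Gamma(|\log t|)$ and $\rho=\sqrt t\,e^{-\Gamma}\ge t$. On $\Omega\cap\partial B_\rho$ we have
$$u\le x\cdot Du\le C\rho^2e^\Gamma<t .$$
As $\Omega$ is conical near $0$, $S_t\supset\Omega\cap B_\rho$. Lemma \ref{sec}(a) and \eqref{mom} then give
$$Z\ge ct^{3/2}e^{-3\Gamma},\qquad\av{|x|^2}\le Cte^{4\Gamma}.$$
Choose $D=C\sqrt t\,e^{2\Gamma}$ so that $\mu(|x|>D)\le\frac18$. For small $t$,
$$\mu\big(|\log(x_1/x_2)|>10\Gamma\big)\le\frac18+\frac{2e^{-10\Gamma}D^3}Z\le\frac18+Ce^{-\Gamma}\le\frac14 .$$
Hence $I(t)\ge\frac14\min_{|s|\le10\Gamma}\eta'(s)$. For large $j$ and $L_j/2\le|\log t|\le L_j$, this gives
$$I(t)\ge c2^{-j}/R_j\ge c2^j/\sqrt{L_j}.$$
That range of $t$ contributes at least $c4^j$ to \eqref{fin}, a contradiction. \qed

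\subsection{Proof of Theorem \ref{D}(2)}
Here we construct $u$ explicitly. Write $\xi=(\xi_1,\xi_2,\xi'')$ and
\begin{gather*}
Q=\xi_1^2-\xi_2^2,\qquad G_k=k|\xi''|^2-\xi_1\xi_2,\\
\mathcal C=\{\xi_1+\xi_2>|\xi|/2\},\qquad\mathcal K=\{\xi\in\mathcal C:G_1\le0\}.
\end{gather*}
Each $G_k$ is invariant under $e^{sB}$. On $\mathcal K$ we have $\xi_1,\xi_2\ge0$ and $\xi_1+\xi_2\ge|\xi|$.

\subsubsection{Step 1}
We choose a harmonic corrector. In $(\xi_1,\xi_2,\xi_3)$-space take spherical coordinates $(r,\vartheta,\varphi)$ with polar axis $e_1+e_2$ and with $\varphi=0$ at $e_1$. Let
$$W=r^2Y(\vartheta)\cos3\varphi,\qquad Y=\tan^3(\vartheta/2)\,(3\cos^2\vartheta+9\cos\vartheta+8).$$
Here $Y$ is a multiple of the Legendre function $P_2^{-3}(\cos\vartheta)$. So $W$ is smooth and harmonic in $\{\xi_1+\xi_2>0\}$, and
$$-\partial_2W(e_1)=\partial_1W(e_2)=Y'(\pi/4)>0 .$$
With $z=\xi_1+i\xi_2$ and a large constant $M_1$, put
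$$p=\operatorname{Re}(z^2\log z)+M_1W-Q\log|\xi| .$$
Then $p$ is smooth and $2$-homogeneous in that half-space, and
$$\Delta(Q\log|\xi|+p)=0,\qquad\partial_2p(e_1)<-1,\qquad\partial_1p(e_2)>1 .$$

Define $P_+=0$, $P_-=Dp+Q\xi/|\xi|^2$ and $Q_\pm=Q-DG_1\cdot P_\pm$. The functions $Q_\pm$ are $2$-homogeneous. Since $Q_-(e_1)=1+\partial_2p(e_1)$ and $Q_-(e_2)=-1+\partial_1p(e_2)$,
\begin{equation}\label{sign}
\pm Q_\pm(e_1)>0>\pm Q_\pm(e_2).
\end{equation}
By Euler's identity, $\pm B\xi\cdot DQ_\pm>0$ at $e_1$ and $e_2$. These are the only unit vectors of $\partial\mathcal K$ with $\xi''=0$. So we can fix $M_2>0$ such that
\begin{equation}\label{Apm}
A_\pm:=M_2|\xi''|^2\pm B\xi\cdot DQ_\pm>0\qquad\text{on }\partial\mathcal K\setminus\{0\}.
\end{equation}

\subsubsection{Step 2}
We define the potential. For small $\xi\ne0$ let
$$\tau=-\log|\xi|,\qquad s=\tau^a,\qquad\delta=a\tau^{a-1},\qquad k=1+M_2\int_\tau^\infty\delta^2 .$$
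The integral converges because $a<\frac12$. Every derivative of $\delta=ds/d\tau$ is $o(\delta^2)$ as $\tau\to\infty$.

Since $\delta<1$, the ellipsoids $e^{-\tau}e^{sB}\partial B_1$ are strictly nested. The map $\xi\mapsto x=e^{sB}\xi$ has Jacobian $1-\delta Q/|\xi|^2>0$. It is therefore a diffeomorphism between punctured neighborhoods of $0$. For $\xi\in\mathcal C$ set
$$u(x)=\tfrac12|\xi|^2+\delta p(\xi),\qquad G=G_k(\xi)+\delta Q(\xi).$$
Write $x=e^{sB}\zeta_+$, so that $\zeta_+=\xi$, and $y=Du(x)=e^{-sB}\zeta_-$. The relation $du=y\cdot dx$ reads
$$\zeta_--\delta(B\xi\cdot\zeta_-)\frac\xi{|\xi|^2}=\xi+\delta Dp-\delta'p\,\frac\xi{|\xi|^2}.$$
Thus $\zeta_\pm$ are smooth functions of $(\xi,\delta,\delta')$, $1$-homogeneous in $\xi$, and
$$\zeta_\pm=\xi+\delta P_\pm+O(\delta^2|\xi|).$$

We rescale at a large $\tau_0$. On the shell $\{\xi\in\mathcal C:|\tau-\tau_0|<1\}$ put
$$\Xi=e^{\tau_0}\xi,\qquad X=e^{\tau_0}e^{\pm(s-s(\tau_0))B}\zeta_\pm,\qquad\hat u=e^{2\tau_0}u,\qquad\hat G=e^{2\tau_0}G .$$
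Then $X$ is a linear function of $x$ for the sign $+$, and of $y$ for the sign $-$. In the expansions below, $\delta$ and $k$ are evaluated at $\tau_0$. The errors are as $\tau_0\to\infty$, in every $C^m$ norm with respect to $\Xi$. Since $X=\Xi+O(\delta)$, we may use $X$ as a local coordinate.

For the sign $+$ we have $\Xi=X+\delta\log|X|\,BX+O(\delta^2)$. Hence
$$\hat u=\tfrac12|X|^2+\delta(Q\log|X|+p)+O(\delta^2).$$
The coefficient of $\delta$ is harmonic and $\det e^{sB}=1$. Therefore
\begin{equation}\label{det}
D^2u>0,\qquad f:=\det D^2u=1+O(\delta^2).
\end{equation}
For either sign, the invariance of $G_k$ and the fact that $k\to1$ give
\begin{equation}\label{G}
\hat G=G_k(X)+\delta Q_\pm(X)+o(\delta).
\end{equation}

\subsubsection{Step 3}
We show that, for large $\tau$, the hypersurface $\{G=0\}$ is positively curved both in $x$ and in $y$. Let $\mathcal D=\xi\cdot D_\xi$, so that $\mathcal D\tau=-1$. By homogeneity,
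$$\mathcal DX=X\mp\delta BX+o(\delta^2),\qquad\mathcal D\hat G=2\hat G+M_2\delta^2|X''|^2+o(\delta^2).$$
Let $D$ now denote differentiation in $X$. By \eqref{G}, $BX\cdot D\hat G=\delta\,BX\cdot DQ_\pm+o(\delta)$. So the chain rule gives
$$R:=X\cdot D\hat G-2\hat G=\delta^2A_\pm(X)+o(\delta^2).$$
Differentiating the definition of $R$ gives $D^2\hat G\,X=D\hat G+DR$.

Take a point with $\hat G=0$ and $\tau=\tau_0$. There $X$ is within $o(1)$ of a unit vector of $\partial\mathcal K$. Let $\mathbf n=D\hat G/|D\hat G|^2$. The vector $T_0=X-R\mathbf n$ is tangent, and every tangent vector $T$ satisfies
$$D^2\hat G(T_0,T)=DR\cdot T-R\,D^2\hat G(\mathbf n,T)=O(\delta^2)|T| .$$
Moreover $DR\cdot T_0=2\delta^2A_\pm+o(\delta^2)$ and $D^2\hat G(\mathbf n,T_0)=1+O(\delta^2)$. So by \eqref{Apm},
$$D^2\hat G(T_0,T_0)=\delta^2A_\pm+o(\delta^2)\ge c\delta^2 .$$

On a tangent plane of its null cone, the Lorentzian form $G_1$ is nonnegative and vanishes only along the generator. Since $\hat G\to G_1$ in $C^2$, we have $D^2\hat G(T,T)\ge c|T|^2$ for tangent $T\perp T_0$. The mixed terms are $O(\delta^2)=o(\delta)$. Hence $D^2\hat G$ is positive definite on the tangent plane, for both signs.

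\subsubsection{Step 4}
We close up the domains. Rescale at a fixed large $\tau_1$, and consider the set
$$\{\xi\in\mathcal C:\ \max(e^{M_3\hat G}-1,\ |\Xi|^2-1)<0\}.$$
Its two boundary faces meet transversally along a compact edge. Near the face $|\Xi|=1$, the function $|\Xi|^2$ has positive definite Hessian in both $x$ and $y$. By Step 3, so does $e^{M_3\hat G}$ near the edge, if $M_3$ is large.

Replace $\max$ by its convolution with an even mollifier of small support. The new function of two variables is smooth, convex and nondecreasing, and its partial derivatives sum to $1$. The set changes only near the edge. Let $\Omega$ be the image of the new set in the variable $x$. It is connected. Away from $0$, its boundary is smooth and positively curved in both $x$ and $y$.

We claim that $x_2>0$ and $y_1>0$ in $\Omega$. Rescale at the value of $\tau$ of a given point of $\Omega$. Then $X$ is within $o(1)$ of a unit vector of $\mathcal K$. For the sign $+$, $X_2\le0$ would force $X=e_1+o(1)$ and $G_k(X)\ge0$. By \eqref{G} and \eqref{sign} we would have $\hat G>0$, which is impossible. For the sign $-$, exchange the indices $1$ and $2$.

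By Tietze's theorem \cite{va}, a connected open set with a local supporting hyperplane at every boundary point is convex. So $\Omega$ is convex. The function $u$ extends to a strictly convex $C^1$ function on $\overline\Omega$ with $Du(0)=0$, so $Du$ is injective there. Tietze's theorem now shows that $\Omega^*=Du(\Omega)$ is convex too. Thus $u$ solves \eqref{eq} with $g=1$ and $f$ as in \eqref{det}.

\subsubsection{Step 5}
It remains to estimate the moduli of continuity. At a boundary point near $0$, rescaled at its own $\tau$ with the sign $+$, \eqref{G} gives
$$-\partial_2\hat G=X_1-\delta\,\partial_2Q_++o(\delta).$$
Outside a fixed small neighborhood of $e_2$ we have $X_1\ge c$. Inside it, $\hat G=0$ gives $X_1\ge\delta Q_+/X_2+o(\delta)$. The function $Q_+/X_2-\partial_2Q_+$ equals $-Q_+(e_2)>0$ at $e_2$. In both cases, then, $-\partial_2\hat G\ge c\delta$.

The inner normal of $\Omega$ is a positive multiple of $-e^{-sB}D\hat G$. Hence $|\nu-e_2|\le Ce^{-s}/\delta$. Exchanging the indices and using $Q_-(e_1)<0$ gives $|\nu^*-e_1|\le Ce^{-s}/\delta$. So both convex domains are $C^1$, with $\nu(0)=e_2$ and $\nu^*(0)=e_1$.

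Both $|x|$ and $|y|$ are of size $e^{-\tau+O(s)}$. Undoing the rescaling, $|Df|$ and the curvatures of $\partial\Omega$ are at most $Ce^{\tau+Cs}\le C|x|^{-2}$. Similarly the curvatures of $\partial\Omega^*$ are at most $C|y|^{-2}$. Consider two points at distance at most $r$. If one of them lies in $B_{r^{1/4}}$, use \eqref{det} and the bounds on the normals. Otherwise the derivative bounds give an oscillation $O(\sqrt r)$. For small $r$ we obtain
$$\omega(r)\le C|\log r|^{2a-2},\qquad\sigma(r)\le Ce^{-c|\log r|^a}.$$
Since $2a-2<-1$, $f$ is Dini continuous.

Finally, $G<0$ on the ray $\xi=e^{-\tau}e_2$. There $x=e^{-\tau-s}e_2$ and $|y|\ge\frac12e^{-\tau+s}$. For large $\tau$,
$$|Du(x)|\ge\tfrac12e^{2s}|x|\ge|x|\,e^{|\log|x||^a}.$$
This completes the proof of Theorem \ref{D}. \qed

\end{document}
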